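\documentclass[11pt,reqno]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssm}{\smallsetminus}

\title{Straightening branching quasiflats with a Morse lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bader, Bensaid, and Petyt that quasiisometric embeddings into CAT(0) cube complexes send sufficiently branching top-rank flats uniformly close to flats. We also reprove their main results on flats of lower rank. No quasiflats theorem and no geometric measure theory is used.

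The branching must survive in an asymptotic cone. This is automatic when the domain is a cube complex whose dimension equals its rank. We show by example that it is not automatic in general, and that without it the theorem as originally stated is false.
\end{abstract}

\section{Introduction}

A quasiisometric embedding can bend a flat, even one of top rank, into a union of orthants that is far from every flat. Bader, Bensaid, and Petyt \cite{BBP} found branching conditions on the flat that prevent this when the codomain is a CAT(0) cube complex. The purpose of this paper is to give a short proof of their theorem. Its hypothesis turns out to need a correction for general domains, so we prove the corrected statement and give a counterexample to the uncorrected one.

\subsection{History and motivation}

In symmetric spaces and Euclidean buildings, a top-rank quasiflat stays close to finitely many Weyl cones \cite{KLe,EF}. In CAT(0) cube complexes the cones are replaced by orthants, by work of Bestvina--Kleiner--Sageev \cite{BKS} and Huang \cite{Hua}; coarser settings are treated in \cite{BHS,Bow2}. To get a single flat, one exploits the way in which flats intersect. For embeddings, this was done by Fisher--Whyte for symmetric spaces \cite{FW} and by Bowditch for mapping class groups \cite{Bow1}. The conditions of \cite{BBP} are much weaker than in those settings, and they underlie the study of embeddings between right-angled Artin groups in \cite{BBP2}.

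The proof in \cite{BBP} first straightens the flat in an asymptotic cone, using Bowditch's description of biLipschitz flats and Federer's slicing theorem. Most of the work lies in returning to the cube complex. That part rests on the quasiflats theorems of Huang and Bowditch, on volume rigidity for support sets, and on a gluing theory for quasimedian maps. We assume none of these results. Beyond textbook material, our only input is the Kleiner--Wenger bound on the dimension of asymptotic cones.

\subsection{Main results}

An integer $n\ge1$ is fixed throughout, and all constants may depend on it.

\begin{mthm}\label{A}
Let $X$ be a complete CAT(0) space and $Y$ a finite-dimensional CAT(0) cube complex, both of asymptotic rank $n$. For each $q$ there exists $D=D(q,Y)$ with the following property. If $f\colon X\to Y$ is a $q$--quasiisometric embedding and $F\subseteq X$ is an asymptotically branch-complemented $n$--flat, then $f(F)$ is at Hausdorff distance at most $D$ from an $n$--flat of $Y$.

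If $\dim Y=n$, then $D$ depends only on $q$.
\end{mthm}

The terms in the next definition come from \cite[\S9]{BBP}, except for the last. Geodesics are biinfinite, and parallels are taken inside the flat under discussion.

\begin{definition}\label{def}
A flat is \emph{branching} if it is a finite intersection of $n$--flats. A geodesic $\gamma$ is \emph{$r$--branch-complemented} if some $n$--flat $F'\supseteq\gamma$ contains an $(n-1)$--flat $H$ transverse to $\gamma$, such that each point of $F'$ is within $r$ of a branching parallel of $\gamma$ and of a branching parallel of $H$. A flat is \emph{directionally $r$--branch-complemented} if it is spanned by geodesics $\gamma_i$ such that, for each $i$, each of its points is within $r$ of an $r$--branch-complemented parallel of $\gamma_i$.

An $n$--flat is \emph{asymptotically branch-complemented} if its ultralimit in some asymptotic cone with fixed basepoint is directionally $0$--branch-complemented.
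\end{definition}

Theorems~A and~10.1 of \cite{BBP} are stated for directionally branch-complemented flats. Their proof uses this hypothesis only to deduce, in \cite[Prop.~9.15]{BBP}, that the flat is asymptotically branch-complemented. Thus Theorem~\ref{A} covers every case in which that proof is valid. The deduction is correct whenever the branching is uniform, and in particular whenever $X$ is an $n$--dimensional cube complex, as in the applications to right-angled Artin groups (Lemma~\ref{uniform}). In those cases we recover the theorem verbatim. We do not prove it verbatim in general, because Theorem~\ref{D} below shows that it is false.

The same tools give the other two main results of \cite{BBP}. A flat or orthant is \emph{singular} if it is median-convex, and \emph{semisingular} if its ultralimits in all asymptotic cones are median-convex.

\begin{mthm}\label{B}
In the situation of Theorem~\ref{A}, if $H\subseteq F$ is a branching flat, then $f(H)$ is at finite Hausdorff distance from a semisingular flat of $Y$, which is singular if $\dim Y=n$.
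\end{mthm}

A directionally $r$--branch-complemented flat is \emph{directionally strongly $r$--branch-complemented} if each of the parallels witnessing this is at Hausdorff distance at most $r$ from an intersection of directionally $r$--branch-complemented $n$--flats.

\begin{mthm}\label{C}
Let $X$ and $Y$ be $n$--dimensional CAT(0) cube complexes of asymptotic rank $n$, let $f\colon X\to Y$ be a $q$--quasiisometric embedding, and let $H\subseteq X$ be a directionally strongly $r$--branch-complemented flat. Then $f$ sends $H$, and each singular orthant of $H$, within Hausdorff distance $D=D(q,r)$ of a singular flat or orthant, respectively.
\end{mthm}

Finally, here is the counterexample to Theorems~A and~B of \cite{BBP} as stated there.

\begin{mthm}\label{D}
There are locally finite CAT(0) cube complexes $X$ and $Y$ of asymptotic rank $2$, with $\dim X=3$ and $\dim Y=2$, a quasiisometry $f\colon X\to Y$, and a directionally $1$--branch-complemented $2$--flat $F\subseteq X$, such that $f(F)$ is at infinite Hausdorff distance from every flat.
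\end{mthm}

\subsection{Strategy and main tools in the proofs}

The proof of Theorem~\ref{A} has three steps.

\smallskip\noindent\textbf{Step 1.} In a cone of dimension $n$, an $n$--ball cannot be pushed off its centre by a small homotopy. A doubling argument turns this into a Morse lemma: a quasiball of radius $R$ that lies within $\eta R$ of a quasiisometrically embedded CAT(0) space has its centre within a uniform constant of that space.

\smallskip\noindent\textbf{Step 2.} Branching forces the ultralimit of $f(F)$ to be a single box near the basepoint. This local statement is all that we need in the cone.

\smallskip\noindent\textbf{Step 3.} That box is a limit of Euclidean boxes in $Y$. The Morse lemma puts these boxes uniformly close to $f(F)$ on larger and larger balls, and their unscaled limit is the flat that we want.

\smallskip
Several of the ideas are borrowed. The plan of working in the cone and the separation argument in Proposition~\ref{straight} are from \cite{BBP}. The local structure of biLipschitz flats, and the use of finite median subalgebras to approximate quasiflats, are due to Bowditch \cite{Bow1,Bow2}. The topological part of Step~1 goes back to Kleiner--Leeb \cite{KLe}, and related Morse lemmas appear in \cite{LS,KLa} and \cite[\S10]{HKS1}. Returns from the cone are known for symmetric spaces and buildings \cite[Prop.~7.1.1]{KLe} and for proper CAT(0) spaces \cite[\S6]{HKS2}. The simplification comes from Step~3, and from the fact that one box at one scale is enough for it.

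\subsection*{Outline of the article}

Section~\ref{s:prelim} contains background and the construction of spans. Sections~\ref{s:morse}, \ref{s:back}, and~\ref{s:branch} carry out Steps~1, 3, and~2, respectively. Theorems~\ref{A}--\ref{C} are deduced in Section~\ref{s:main}, and Theorem~\ref{D} is proved in Section~\ref{s:ex}. The reader interested only in Theorem~\ref{A} can stop after Section~\ref{s:top}.

\section{Preliminaries}\label{s:prelim}

We write $B(x,r)$ for a closed ball and $A^{+D}$ for a closed neighbourhood. Sets at finite Hausdorff distance are \emph{Hausdorff-close}. For background see \cite{BH,Bow3}.

\subsection{Asymptotic cones and dimension}

An asymptotic cone $\hat Y$ is an ultralimit of $(Y,d/\lambda_m)$, where $\lambda_m\to\infty$, along a nonprincipal ultrafilter $\omega$. Hats denote ultralimits of sets and maps, and statements about $m$ are meant for $\omega$--almost every $m$. The \emph{ultrapower} $Y_\omega$ is the ultralimit with a fixed basepoint and no rescaling. If $Y$ is a complete CAT(0) space, then so are $\hat Y$ and $Y_\omega$, and $Y$ embeds isometrically in $Y_\omega$.

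\begin{theorem}[{\cite[Thm~A]{Kle}, \cite[\S3]{Wen}}]\label{dim}
If $Y$ is a complete CAT(0) space of asymptotic rank at most $n$, then every compact subset of every asymptotic cone of $Y$ has covering dimension at most $n$.
\end{theorem}

Recall that a map to $\mathbb S^n$ from a closed subset of a compact metric space of dimension at most $n$ extends to the whole space \cite[Thm~VI.4]{HW}.

\begin{lemma}\label{cells}
Let $U$ be an open subset of a finite polyhedral complex of dimension at most $n$, meeting the interior of each $n$--cell in a connected or empty set. If a closed subset $\Sigma\subseteq U$ is an $n$--manifold without boundary, then $\Sigma$ is the union of the sets $C\cap U$ over some family of $n$--cells $C$. Each facet of a member of the family that meets $U$ lies in a second member.
\end{lemma}

\begin{proof}
By invariance of domain, $\Sigma$ meets $\mathring C\cap U$ in an open and closed subset, and the $(n-1)$--skeleton is nowhere dense in $\Sigma$. A facet lying in only one member would give boundary points of $\Sigma$.
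\end{proof}

\subsection{CAT(0) cube complexes}

Except in Section~\ref{s:morse}, $Y$ is a finite-dimensional CAT(0) cube complex of asymptotic rank $n$. It carries the CAT(0) metric $d$ and the median metric $d_1$, with $d\le d_1\le\sqrt{\dim Y}\,d$. Both pass to ultralimits, as does the median $\mu$. For subsets, \emph{convex} always means median-convex.

Finitely many pairwise intersecting convex subcomplexes $A_i$ have a common point, by the Helly property. The same property shows that a hyperplane separating a vertex $x$ from $\bigcap A_i$ separates it from some $A_i$, so
\begin{equation}\label{helly}
d_1\Big(x,\bigcap A_i\Big)\le\sum d_1(x,A_i).
\end{equation}
If $\dim Y=n$, then each $n$--flat is a convex subcomplex isomorphic to the standard cubulation of $\R^n$. This familiar fact follows from Lemma~\ref{cells}, because a bounded part of a flat lies in a finite subcomplex.

A \emph{$k$--box} is a subset that is $d_1$--isometric to an $\ell^1$--product of $k$ nondegenerate compact intervals. It is \emph{Euclidean} if, after reparametrising each interval, $d$ is the $\ell^2$--product metric on it. A closed convex set that meets a box does so in a product of subintervals, which we call a \emph{subbox}.

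\begin{lemma}\label{convex}
An asymptotic cone $\hat Y$ contains no $(n+1)$--box, and every $n$--box in $\hat Y$ is convex.
\end{lemma}

\begin{proof}
The first claim follows from Theorem~\ref{dim}. Let $c$ be a corner of an $n$--box $C$, with adjacent corners $c_1,\dots,c_n$. The corners form a median cube, so their convex hull, which contains $C$, is the $\ell^1$--product of the median intervals $[c,c_j]$. Suppose that $[c,c_j]$ contains distinct points $a,b$ at the same distance from $c$. Then $a$, $b$, $\mu(a,b,c)$, and $\mu(a,b,c_j)$ are the corners of a $2$--box in $[c,c_j]$, and we get an $(n+1)$--box. Hence each $[c,c_j]$ is an edge of $C$, and the hull is $C$.
\end{proof}

\subsection{Spans}

Let $(y_a)_{a\in A}$ be a finite family of vertices of $Y$. For a partition $P$ of $A$ into two nonempty parts, let $\HH_P$ be the set of hyperplanes that induce $P$, and put $w_P=|\HH_P|$. Discard the partitions with $w_P=0$. Let $\Delta$ be the CAT(0) cube complex dual to the remaining ones, with the edges dual to $P$ stretched to length $w_P$. It is a union of faces of $\prod_P[0,w_P]$, and $\dim\Delta\le\dim Y$. Each $a\in A$ gives a vertex of $\Delta$, and each family of pairwise crossing partitions is dual to a face.

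\begin{lemma}\label{span}
There is an isometric embedding $(\Delta,\ell^1)\to(Y,d_1)$ that sends $a$ to $y_a$ and sends each face to a Euclidean box.
\end{lemma}

\begin{proof}
A vertex of $\Delta$ chooses a part of each $P$, and so orients the hyperplanes in $\bigcup\HH_P$. Orient all other hyperplanes towards the $y_a$. The chosen halfspaces pairwise intersect, and all but finitely many contain every $y_a$, so they define a vertex of $Y$.

The ends of an edge dual to $P$ are separated by exactly $\HH_P$, so the interval between them is a copy of the cube complex $I_P$ dual to $\HH_P$. The corners of a face dual to $P_1,\dots,P_k$ have convex hull $I_{P_1}\times\dots\times I_{P_k}$. Let $\sigma_P$ be the CAT(0) geodesic joining the ends of $I_P$, parametrised by $d_1$--length, and send the face to $\sigma_{P_1}\times\dots\times\sigma_{P_k}$. These maps agree on common faces. Since $\sigma_P$ crosses each hyperplane monotonically, the hyperplanes in $\HH_P$ contribute to the $d_1$--distance between two image points exactly the difference of their $P$--coordinates.
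\end{proof}

We identify $\Delta$ with its image and call it the \emph{span} of the $y_a$. It is a $\sqrt{\dim Y}$--biLipschitz image of a CAT(0) space, namely $\Delta$ with its $\ell^2$ path metric.

To span a finite set $A\subseteq\hat Y$, represent its points by sequences of vertices and take the ultralimit of the spans. Only finitely many combinatorial types occur, so the result is a union of faces of $\prod_P[0,\hat w_P]$, where $\hat w_P=\lim_\omega w_P/\lambda_m$. It has dimension at most $n$, and is again a $\sqrt{\dim Y}$--biLipschitz image of a CAT(0) space.

\begin{corollary}\label{lift}
Every $n$--box $K\subseteq\hat Y$ is an ultralimit of Euclidean $n$--boxes of $Y$.
\end{corollary}

\begin{proof}
Span the set $A\cong\{0,1\}^n$ of corners of $K$. For $a,b\in A$, the distance $d_1(a,b)$ is the sum of the $\hat w_P$ over the partitions separating $a$ from $b$. Hence both parts of $P$ are convex in $A$ whenever $\hat w_P>0$. It follows that the partitions with $\hat w_P>0$ are exactly the $n$ partitions into opposite facets. These cross pairwise, so they are dual to a face $E_m$ of the $m^{\mathrm{th}}$ span. All other lengths vanish in the limit, so the ultralimit of the $E_m$ is an $n$--box with corner set $A$. By Lemma~\ref{convex}, both it and $K$ equal the convex hull of $A$.
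\end{proof}

\section{A Morse lemma for quasiballs}\label{s:morse}

In this section, $Y$ is any complete CAT(0) space of asymptotic rank at most $n$, and $B=B(0,R)\subseteq\R^n$. Given $q\ge1$, put $\eps=1/(6q^4)$. We begin in the cone.

\begin{lemma}\label{fill}
Let $Z$ be a CAT(0) space, and let $g\colon B\to\hat Y$ and $\psi\colon Z\to\hat Y$ be $q$--biLipschitz embeddings. If $d(g(x),\psi(Z))<\eps R$ for all $x\in B$, then $g(0)\in\psi(Z)$.
\end{lemma}

\begin{proof}
Triangulate $B$ with simplices of diameter at most $\eps R$. Send each vertex $v$ to a point $z_v\in Z$ with $d(g(v),\psi(z_v))<\eps R$, and extend over the simplices by geodesic coning in $Z$. A simplex containing $v$ is mapped into $B(z_v,q(q+2)\eps R)$. Composing with $\psi$, we get a continuous map $g'\colon B\to\psi(Z)$ with
\[
d(g(x),g'(x))\le 5q^3\eps R<R/q\qquad\text{for all }x\in B.
\]

Suppose that $g(0)\notin g'(B)$, and let $h$ be the geodesic homotopy from $g$ to $g'$. Every point of $g(\partial B)$ is at distance at least $R/q$ from $g(0)$, so the compact set $T=g'(B)\cup h(\partial B\times[0,1])$ misses $g(0)$. It therefore misses $g(U)$ for a small open ball $U$ about $0$. Let $c\colon B\to\mathbb S^n$ collapse $B\ssm U$ to a point $*$. Define $\phi=cg^{-1}$ on $g(B)$ and $\phi=*$ on $T$. By Theorem~\ref{dim}, $\phi$ extends over the image of $h$. Then $\phi h$ is a null-homotopy of $c$ relative to $\partial B$, which is impossible because $c$ has degree one.
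\end{proof}

\begin{theorem}\label{morse}
For each $q$ there exists $D=D(q,Y)$ such that the following holds, with $\eta=\eps/6$. Let $f\colon B\to Y$ be a $q$--quasiisometric embedding, and let $Z\subseteq Y$ be the image of a CAT(0) space under a $q$--quasiisometric embedding. If $f(B)\subseteq Z^{+\eta R}$, then $d(f(0),Z)\le D$.

One constant $D=D(q)$ works for all $n$--dimensional CAT(0) cube complexes $Y$.
\end{theorem}

\begin{proof}
Put $u(p)=d(f(p),Z)$ and $L=3/\eps$. We claim that there exists $D$, independent of $R$, $f$, and $Z$, such that whenever $u(p)>D$ and $B(p,Lu(p))\subseteq B$, that ball contains a point $p'$ with $u(p')\ge2u(p)$.

If not, take counterexamples with $\lambda_m=u_m(p_m)\to\infty$, and pass to the cone with scales $\lambda_m$ and basepoints $f_m(p_m)$. We obtain a $q$--biLipschitz map $g\colon B(0,L)\to\hat Y$ and a $q$--biLipschitz image $\hat Z$ of a CAT(0) space. They satisfy $d(g(0),\hat Z)=1$ and $d(g(x),\hat Z)\le2<\eps L$ for all $x$. This contradicts Lemma~\ref{fill}.

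Now suppose that $u(0)>D$. Starting from $p_0=0$, use the claim to choose $p_{k+1}\in B(p_k,Lu(p_k))$ with $u(p_{k+1})\ge2u(p_k)$. The process never stops, because
\[
|p_k|+Lu(p_k)\le L\big(u(p_0)+\dots+u(p_k)\big)\le2Lu(p_k)\le2L\eta R=R.
\]
But $u$ is bounded, a contradiction.

For the last statement, wedge together a sequence of complexes that require larger and larger constants. The wedge is $n$--dimensional, so it has asymptotic rank at most $n$, and the first statement applies to it.
\end{proof}

\section{Coming back from the cone}\label{s:back}

Here we show that one box in one asymptotic cone is enough to straighten a quasiflat. The final sentence of the proposition is needed only for Theorem~\ref{B}.

\begin{proposition}\label{back}
Let $Q$ be the image of a $q$--quasiisometric embedding $f\colon\R^n\to Y$. Suppose that, in some asymptotic cone with fixed basepoint, the basepoint $o$ is an interior point of an $n$--box $K\subseteq\hat Q$. Then $Q$ is at Hausdorff distance at most $2(D+q+1)$ from an $n$--flat $E$, where $D$ is given by Theorem~\ref{morse}.

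Moreover, $E$ has coordinates in which, for every asymptotic cone, the convex subsets of $\hat E$ are exactly the products of intervals.
\end{proposition}

\begin{proof}
By Corollary~\ref{lift}, $K$ is the ultralimit of Euclidean boxes $E_m\subseteq Y$. By invariance of domain, $K$ is a neighbourhood of $o$ in $\hat Q$. Hence there are $\rho>0$ and numbers $\delta_m$ with $\lim_\omega\delta_m/\lambda_m=0$ such that
\[
f(B(0,2\rho\lambda_m))\subseteq E_m^{+\delta_m}\qquad\text{and}\qquad E_m\subseteq Q^{+\delta_m}.
\]
Applying Theorem~\ref{morse} with $Z=E_m$ to balls of radius $\rho\lambda_m$ gives
\[
d(f(p),E_m)\le D\qquad\text{whenever }|p|\le\rho\lambda_m.
\]
Choose $e_m\in E_m$ within $D$ of $f(0)$. Since $o$ is interior to $K$, after decreasing $\rho$ the ball of radius $2\rho\lambda_m$ about $e_m$ in $E_m$ is a Euclidean $n$--ball. Theorem~\ref{morse} with $Z=Q$ now gives
\[
d(e,Q)\le D\qquad\text{whenever }e\in E_m\cap B(e_m,\rho\lambda_m).
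\]
The unscaled ultralimit $E_\omega\subseteq Y_\omega$ of the $E_m$ is thus an $n$--flat. As bounded sequences in $\R^n$ have ultralimits, the two estimates put $E_\omega$ at Hausdorff distance at most $D+q+1$ from $Q$.

It remains to move $E_\omega$ into $Y$. The convex function $d(\cdot,Y)$ is bounded on $E_\omega$, hence constant. So if $x,x'\in E_\omega$ have nearest points $y,y'\in Y$, then $x,x'$ are also the points of $E_\omega$ nearest to $y,y'$. The quadrilateral that they form has all angles at least $\frac\pi2$, so $d(y,y')=d(x,x')$ by the flat quadrilateral theorem \cite[Thm~II.2.11]{BH}. The projection $E$ of $E_\omega$ to $Y$ is the required flat.

Finally, in Euclidean coordinates on $E_m$, the metric $d_1$ has the form $\sum_j|s_j(x_j)-s_j(x_j')|$, where the $s_j$ are increasing and uniformly biLipschitz. This formula passes to $E_\omega$, holds on $E$ up to a bounded error, and so holds exactly on every $\hat E$. Thus $\hat E$ is an increasing union of $n$--boxes with these axes, and Lemma~\ref{convex} applies.
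\end{proof}

\section{Branching flats and biLipschitz embeddings}\label{s:branch}

In this section we produce the box required by Proposition~\ref{back}. We then check that uniform branching passes to asymptotic cones.

\subsection{Stars}

The following is a form of \cite[Prop.~4.3]{Bow1}. With Lemma~\ref{fill} available, its proof is short.

\begin{proposition}\label{star}
Let $g\colon\R^n\to\hat Y$ be a biLipschitz embedding with image $\Phi$. Each $x\in\Phi$ has a neighbourhood in $\Phi$ that is $d_1$--isometric to a union of $n$--dimensional faces of a cube $[0,\delta]^N$, all containing the corner $0$, which corresponds to $x$. Each facet at $x$ of one of these $n$--boxes lies in a second one.
\end{proposition}

\begin{proof}
Say $x=g(0)$, and let $q\ge\sqrt{\dim Y}$ be a biLipschitz constant for $g$. Choose a finite set $A\ni x$ such that every point of $g(B(0,2))$ is at distance less than $\eps$ from $A$, and let $\Delta$ be its span. Lemma~\ref{fill}, applied to unit balls, gives $g(B(0,1))\subseteq\Delta$. Measure the coordinates of $\Delta$ from the corner $x$, and let $U\subseteq\Delta$ be the set where they are all less than $2\delta$. For small $\delta$, the set $\Phi\cap U$ is open in $\Phi$ and closed in $U$. Apply Lemma~\ref{cells}.
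\end{proof}

We call such a neighbourhood a \emph{star} at $x$. Say that a set $S\subseteq\hat Y$ is \emph{cubulated} if each $x\in S$ has a neighbourhood in $S$ that is a finite union of convex boxes containing $x$. This property passes to finite intersections. By Proposition~\ref{star} and Lemma~\ref{convex}, every finite intersection of biLipschitz $n$--flats is therefore cubulated.

\subsection{Straightening lines}

Let $g$ and $\Phi$ be as above. Given a direction in $\R^n$, call the images of the lines in that direction \emph{leaves}. The interior of an $n$--box $C\subseteq\Phi$ is open in $\Phi$. A leaf is locally convex at a point of $\mathring C$ exactly when, near that point, it is a segment parallel to an axis of $C$.

\begin{lemma}\label{foliate}
Suppose that the leaves are locally convex at all points of $\mathring C$. Then $C$ has an axis such that every segment of $C$ parallel to it lies in a leaf. No segment parallel to another axis lies in a leaf.
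\end{lemma}

\begin{proof}
Let $v$ be a short vector in the given direction. For $p$ near a given point of $g^{-1}(\mathring C)$, the difference $g(p+v)-g(p)$, computed in the coordinates of $C$, is a nonzero vector along an axis. It varies continuously with $p$. So the axis is locally constant, and hence constant, on $\mathring C$.

The continuous map $\Phi\to\R^n/\R v$ whose fibres are the leaves is thus constant on each segment of $\mathring C$ parallel to this axis. By continuity, the same holds in $C$. If a segment parallel to another axis lay in a leaf, then so would a rectangle, which is absurd.
\end{proof}

\begin{proposition}\label{straight}
Let $g\colon\R\times\R^{n-1}\to\hat Y$ be a biLipschitz embedding such that all the leaves $g(\R\times\{y\})$ and all the slices $g(\{t\}\times\R^{n-1})$ are cubulated. Then every leaf is locally convex.
\end{proposition}

\begin{proof}
Let $x\in\Phi$, and let $\ell$ and $S$ be the leaf and the slice through $x$.

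Suppose first that $x$ is interior to an $n$--box $C\subseteq\Phi$. Since $\ell$ is a cubulated line, near $x$ it consists of two axis-parallel segments issuing from $x$. If they are perpendicular, then they span a small square $R\subseteq C$ with corner $x$. As $S$ is cubulated, we can take $R$ so small that $S\cap R$ is a union of subboxes of $R$ containing $x$. Any such subbox other than $\{x\}$ would contain a segment of $\ell$, so $S\cap R=\{x\}$. But then the connected set $R\ssm\{x\}$ joins the two sides of $S$ in $\Phi\ssm S$, a contradiction. Hence $\ell$ is locally convex at $x$, and Lemma~\ref{foliate} applies to every $n$--box in $\Phi$.

Now let $x$ be arbitrary, and let $C$ be a box in a star at $x$. Exactly one edge $e$ of $C$ at $x$ lies in $\ell$. The other edges at $x$ span a facet, which lies in a second box $C'$ of the star. One edge $e'$ of $C'$ at $x$ also lies in $\ell$, and it cannot belong to that facet. The union $C\cup C'$ is therefore an $n$--box having $e\cup e'$ as an edge. By Lemma~\ref{convex}, $e\cup e'$ is a convex neighbourhood of $x$ in $\ell$.
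\end{proof}

\begin{proposition}\label{box}
Suppose that a biLipschitz embedding $g\colon\R^n\to\hat Y$ sends every line parallel to a coordinate axis to a locally convex set. Then $g(0)$ is an interior point of an $n$--box $K\subseteq g(\R^n)$, and $g^{-1}|_K$ is a product of embeddings of intervals.
\end{proposition}

\begin{proof}
Let $K$ be a star at $o=g(0)$, and let $\ell_i$ be the image of the $i^{\mathrm{th}}$ axis. By Lemma~\ref{foliate}, each box of the star has an edge at $o$ in each $\ell_i$. These $n$ edges are distinct, because the $\ell_i$ meet only at $o$. Each half of $\ell_i$ contains at most one edge of the star at $o$, so a box of the star is determined by a choice of half of each $\ell_i$. Crossing a facet at $o$ changes exactly the corresponding choice. Hence all $2^n$ choices occur, and $K$ is isometric to $[-\delta,\delta]^n$. The last claim is Lemma~\ref{foliate} applied to $K$.
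\end{proof}

\subsection{Uniform branching}

Say that a flat $H\subseteq X$ is \emph{$\kappa$--branching} if it is the intersection of at most $\kappa$ $n$--flats $F_i$ that satisfy
\begin{equation}\label{div}
d(x,H)\le\kappa\max_id(x,F_i)+\kappa\qquad\text{for all }x\in X.
\end{equation}
The branching of a directionally $r$--branch-complemented flat is \emph{uniform} if, for a single $\kappa$, the branching flats in Definition~\ref{def} can be taken to be $\kappa$--branching, and the angles between $\gamma$ and $H$ to be at least $1/\kappa$.

\begin{lemma}\label{uniform}
Let $X$ be a complete CAT(0) space of asymptotic rank $n$.
\begin{enumerate}
\item Every branching flat is $\kappa$--branching for some $\kappa$.
\item A directionally $r$--branch-complemented $n$--flat whose branching is uniform is asymptotically branch-complemented.
\item If $X$ is an $n$--dimensional cube complex, then branching is always uniform. In fact, every nonempty intersection of $n$--flats is cut out by at most $2n+1$ of them, and satisfies \eqref{div} with $\kappa=\kappa(n)$.
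\end{enumerate}
\end{lemma}

\begin{proof}
(1) The convex function $u=\max_id(\cdot,F_i)$ vanishes exactly on $H$. It is bounded, hence constant, on each parallel of $H$ in $F_1$. So it has a positive lower bound on the points of $F_1$ at distance $1$ from $H$, and convexity gives \eqref{div} on $F_1$. Projecting to $F_1$ moves $x$ by at most $u(x)$ and at most doubles $u$, which gives \eqref{div} in general.

(2) By \eqref{div}, an ultralimit of $\kappa$--branching flats is the intersection of the ultralimits of the $F_i$, so it is branching. In any cone with fixed basepoint, each parallel of $\hat\gamma_i$ in $\hat F$ is an ultralimit $\hat\gamma$ of $r$--branch-complemented geodesics. The associated flats $F'$ and $H$ converge to an $n$--flat and an $(n-1)$--flat, and the latter is transverse to $\hat\gamma$ by the angle bound. Every parallel of $\hat\gamma$ or $\hat H$ in $\hat F'$ is an ultralimit of $\kappa$--branching flats.

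(3) The $n$--flats are convex subcomplexes, so each $F_i\cap F_1$ is a product of intervals with integer endpoints in $F_1$. At most $2n$ of these sets are needed to cut out their intersection, and \eqref{helly} then gives \eqref{div}. Branching subflats of an $n$--flat are coordinate subflats, so transverse ones are orthogonal.
\end{proof}

\section{The branching theorems}\label{s:main}

\subsection{Top-rank flats}\label{s:top}

\begin{proof}[Proof of Theorem~\ref{A}]
Take a cone in which $\hat F$ is directionally $0$--branch-complemented, and let $\hat f\colon\hat X\to\hat Y$ be the induced biLipschitz embedding. It sends branching flats to finite intersections of biLipschitz $n$--flats, which are cubulated. By Proposition~\ref{straight}, it therefore sends $0$--branch-complemented geodesics to locally convex sets. Using the spanning directions of $\hat F$ as coordinate axes, Proposition~\ref{box} shows that the basepoint is interior to an $n$--box $K\subseteq\hat f(\hat F)$. Proposition~\ref{back} now provides the flat $E$, and the dependence of the constant is that of Theorem~\ref{morse}.
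\end{proof}

\subsection{Branching subflats}

The next lemma replaces the use of quasiflats theorems in \cite{BBP}. Approximating by spans of bounded complexity is the method of \cite{Bow2}.

\begin{lemma}\label{orth}
In the situation of Theorem~\ref{A}, the image of any branching flat $H\subseteq X$ is Hausdorff-close to a finite union of orthants of $Y_\omega$.
\end{lemma}

\begin{proof}
Write $H=\bigcap F_i$ and fix $x\in H$. For each $m$, choose $\theta m$--dense subsets of the balls $B(x,2m)\cap F_i$, of cardinality bounded independently of $m$. Let $\Delta_m$ be the span of vertices nearest to their images. If $\theta$ is small enough, then Theorem~\ref{morse} puts $f(B(x,m)\cap F_i)$ in a fixed neighbourhood of $\Delta_m$ for all large $m$. So the unscaled ultralimit $\Delta_\omega\subseteq Y_\omega$ contains every $f(F_i)$ in a bounded neighbourhood.

The CAT(0) complex $\Delta_\omega$ is a union of faces of a finite product of closed intervals, now possibly unbounded. Collapsing the bounded factors gives a quasiisometry to a CAT(0) cube complex $\Lambda$ that is a union of coordinate orthants of some $\R^N$. Each of these lifts to an orthant of $Y_\omega$, by Lemma~\ref{span}. Also $\dim\Lambda\le n$, because $Y$ does not contain arbitrarily large Euclidean $(n+1)$--balls.

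Thus $f$ induces a quasiisometric embedding $f'\colon\bigcup F_i\to\Lambda$. Scaling identifies $\Lambda$ with its asymptotic cone at the origin. The ultralimit $\Lambda_i\subseteq\Lambda$ of $f'(F_i)$ is a biLipschitz $n$--flat, so it is a union of orthants by Lemma~\ref{cells}. The quasiflats $\Lambda_i$ and $f'(F_i)$ therefore have the same ultralimit. Applying Theorem~\ref{morse} in both directions, as in Proposition~\ref{back}, shows that they are Hausdorff-close.

By \eqref{div}, the set $f'(H)$ is now Hausdorff-close to $\bigcap\Lambda_i^{+R}$ for all large $R$. This in turn is Hausdorff-close to the union of orthants $\bigcap\Lambda_i$, as one sees by setting to zero all coordinates of size at most $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Keep the notation from the proof of Theorem~\ref{A}. By \eqref{div}, $\hat H$ is branching, so $\hat f(\hat H)$ is cubulated. Since $\hat f^{-1}|_K$ is a product map, the linear subspace $\hat H\subseteq\hat F$ is, near the origin, a finite union of products of intervals. It is therefore a coordinate subspace, and $\hat f(\hat H)$ is convex near the basepoint $o$.

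The orthants given by Lemma~\ref{orth} lie in a bounded neighbourhood of $E$, so each of their rays is asymptotic to a ray of $E$ issuing from a fixed point $e\in E$. Hence $f(H)$ is Hausdorff-close to a closed set $H'\subseteq E$ that is invariant under scaling about $e$. Scaling identifies $H'\subseteq E$ with $\hat f(\hat H)\subseteq\hat E$. By Proposition~\ref{back}, $H'$ is a product of intervals near $e$, and it is a manifold without boundary. So $H'$ is a coordinate subflat of $E$, and the same proposition shows that it is semisingular. If $\dim Y=n$, then $E$ is a convex subcomplex with the same coordinate directions, so $H'$ is singular.
\end{proof}

\subsection{Dimension and asymptotic rank agree}

\begin{proof}[Proof of Theorem~\ref{C}]
Here ``uniformly'' means in terms of $q$ and $r$. First let $\gamma$ be a geodesic within Hausdorff distance $r$ of an intersection of directionally $r$--branch-complemented $n$--flats $F_i$. By Lemma~\ref{uniform}, we may assume that there are at most $2n+1$ of them. By that lemma and Theorem~\ref{A}, each $f(F_i)$ is uniformly close to a flat $E_i$.

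Intersect $E_1$ with sufficiently large cubical neighbourhoods of the other $E_i$. The result is a convex subcomplex of $E_1$, hence a product of intervals, and by \eqref{div} it is uniformly Hausdorff-close to $f(\gamma)$. Being uniformly quasiisometric to a line, it has one factor equal to $\R$ and all others uniformly bounded. Thus $f(\gamma)$ is uniformly close to a singular geodesic in the $1$--skeleton.

Now let $\gamma_1,\dots,\gamma_k$ be the geodesics spanning $H$. They are parallel to branching, hence singular, geodesics. So we can use them as axes to identify $H$ with $\R^k$, and the singular orthants of $H$ are then the products of points and rays. By the above, the lines parallel to $\gamma_i$ are mapped uniformly close to singular geodesics. These are Hausdorff-close to one another, so they all cross the same set $\HH_i$ of hyperplanes. Let $L_i$ be the one that is close to the image of the $i^{\mathrm{th}}$ axis.

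The parallel set $P_i=L_i\times Y_i$ is a convex subcomplex containing $f(H)$ in a bounded neighbourhood. For $j\ne i$, the gate projection of $L_j$ to $P_i$ is therefore a parallel of $L_j$. Being convex, it lies in a fibre of the product, and this is a copy of $Y_i$ because $L_j$ is not Hausdorff-close to $L_i$. Hence $\HH_i$ and $\HH_j$ are disjoint, their elements cross, and $P_i\cap P_j\ne\varnothing$. By \eqref{helly}, the $P_i$ have a common vertex uniformly close to $f(0)$. The parallels of the $L_i$ through it span a singular flat $E=L_1\times\dots\times L_k$.

Any two points on a line parallel to $\gamma_i$ have images separated by uniformly few hyperplanes outside $\HH_i$. It follows that $f(x_1,\dots,x_k)$ is uniformly close to the point of $E$ whose $i^{\mathrm{th}}$ coordinate is the gate of $f(0,\dots,x_i,\dots,0)$ in $L_i$. So $f|_H$ is uniformly close to a product of uniform quasiisometries $\R\to L_i$, and both conclusions follow.
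\end{proof}

\section{A counterexample to the original statement}\label{s:ex}

Flats with a small intersection can stay close together for a long time, as is noted in \cite[Rem.~10.8]{BBP}. In that case the intersection of their ultralimits can be larger than the ultralimit of their intersection, and this is where the proof of \cite[Cor.~9.13]{BBP} breaks down. We use the phenomenon to build a flat that branches along every integer line, but that branches coarsely only along a sparse set of lines.

\begin{proof}[Proof of Theorem~\ref{D}]
Let $S_1=\{\pm2,\pm8,\pm32,\dots\}$ and $S_2=\{\pm4,\pm16,\pm64,\dots\}$. Call the lines $x=a\in S_1$ and $y=b\in S_2$ of $\R^2$ \emph{special}.

\smallskip\noindent\textbf{The domain.} For $i=1,2$, build a square complex $W_i$ from $\R$ as follows. For each $k\in\Z$, let $a<k<a'$ be the nearest elements of $S_i$ on either side of $k$. Attach rectangles $[a,k]\times[0,1]$ and $[k,a']\times[0,1]$ along their bottom sides only, and attach a ray at each of the corners $(a,1)$ and $(a',1)$. All gluings are along convex sets, so $W_i$ is CAT(0), and it is locally finite. The two rays and the two diagonals ending at $(k,0)$ form a local geodesic, hence a geodesic $L_{i,k}$. It meets $\R$ only in $k$.

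Let $X$ be obtained by gluing $W_1\times\R$ to $\R\times W_2$ along $F=\R^2$. This is a $3$--dimensional CAT(0) cube complex. The flats $L_{1,k}\times\R$ and $\R\times L_{2,k}$ meet $F$ exactly in the lines $x=k$ and $y=k$, so $F$ is directionally $1$--branch-complemented. Collapsing the rectangles onto their bottom sides changes distances by a bounded amount. It gives a quasiisometry from $X$ to a space $X_0$, which consists of $F$ with finitely many half-planes attached along each special line.

\smallskip\noindent\textbf{Bending the flat.} Let $Z$ be the union of five quadrants obtained from $\R^2$ by replacing $P=[0,\infty)^2$ with the half-plane $U=\{(u,v):v\ge0\}$. The boundary points $(x,0)$ and $(0,y)$ of $P$ correspond to $(x,0)$ and $(-y,0)$ in $U$. Define $g\colon\R^2\to Z$ to be the identity outside $P$, and on $P$ set
\[
g(x,y)=(x,y)\ \text{ if }y\le x/2,\qquad g(x,y)=(-y,x)\ \text{ if }y\ge2x.
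\]
These formulas satisfy $gs=s'g$ for the similarities $s(x,y)=(2y,2x)$ and $s'(u,v)=(-2u,2v)$.

The remaining sector of $P$ is tiled by the images under powers of $s$ of the triangle with vertices $(2,1),(2,4),(8,4)$. The remaining sector $v\ge|u|/2$ of $U$ is tiled in the same pattern by the images under powers of $s'$ of the pentagon with vertices
\[
(2,1),\ (2,2),\ (-4,2),\ (-4,4),\ (8,4).
\]
Map the triangle to the pentagon by a piecewise linear homeomorphism that fixes the hypotenuse pointwise, sends the vertical side to the path $(2,1),(2,2),(-4,2)$, and satisfies $gs=s'g$ on that side. Extend by $gs=s'g$. By self-similarity, $g$ is a biLipschitz homeomorphism.

For positive $a\in S_1$, the line $x=a$ has image in $U$ running vertically from $(a,0)$ to $(a,a)$ and then horizontally to the left. For positive $b\in S_2$, the line $y=b$ has image in $U$ running from $(-b,0)$ to $(-b,b)$ and then to the right. The other special lines miss $P$. So each special line is sent to an edge path that avoids the cone point of $Z$ and is straight apart from at most one right-angled bend.

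\smallskip\noindent\textbf{The codomain.} For each half-plane attached in $X_0$, attach a piece to $Z$ along the image of the corresponding special line. Use a half-plane if that image is straight. If it is bent, use a sector made of three quadrants, with its corner at the bend. Call the resulting square complex $Y$. It is simply connected and locally finite.

The vertex links of $Z$ are cycles of length four, apart from one of length five that no piece touches. Where a piece meets a link, it adds either a path of length two between opposite vertices or a path of length three between adjacent vertices. So no link has a cycle of length less than four, and $Y$ is CAT(0). The links of $Z$ are full subgraphs, so $Z$ is convex in $Y$.

The map $g$ extends over each half-plane: reparametrise in the direction of the boundary, and in the bent case then multiply angles about the corner by $\frac32$. These extensions are uniformly biLipschitz, so they give a biLipschitz homeomorphism $X_0\to Y$. We obtain a quasiisometry $f\colon X\to Y$ with $f(F)=Z$. The square complex $Y$ has asymptotic rank $2$, and hence so does $X$.

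Hausdorff-close complete CAT(0)--convex subsets have the same Tits boundary. That of $Z$ is a circle of length $\frac{5\pi}2$, so $Z$ is not Hausdorff-close to any flat.
\end{proof}

\begin{thebibliography}{BBP26b}\small
\bibitem[BBP26a]{BBP} S. Bader, O. Bensaid, and H. Petyt. From branching quasiflats to flats in CAT(0) cube complexes. arXiv:2605.10248, 2026.
\bibitem[BBP26b]{BBP2} S. Bader, O. Bensaid, and H. Petyt. Quasiisometric embeddings between right-angled Artin groups: rigidity. arXiv:2605.12300, 2026.
\bibitem[BHS21]{BHS} J. Behrstock, M. Hagen, and A. Sisto. Quasiflats in hierarchically hyperbolic spaces. \emph{Duke Math. J.} 170, 2021.
\bibitem[BKS08]{BKS} M. Bestvina, B. Kleiner, and M. Sageev. Quasiflats in CAT(0) complexes. arXiv:0804.2619, 2008.
\bibitem[Bow18]{Bow1} B. Bowditch. Large-scale rigidity properties of the mapping class groups. \emph{Pacific J. Math.} 293, 2018.
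\bibitem[Bow19]{Bow2} B. Bowditch. Quasiflats in a coarse median space. Preprint, 2019.
\bibitem[Bow]{Bow3} B. Bowditch. \emph{Median algebras}. Book manuscript, University of Warwick.
\bibitem[BH99]{BH} M. Bridson and A. Haefliger. \emph{Metric spaces of non-positive curvature}. Springer, 1999.
\bibitem[EF97]{EF} A. Eskin and B. Farb. Quasi-flats and rigidity in higher rank symmetric spaces. \emph{J. Amer. Math. Soc.} 10, 1997.
\bibitem[FW18]{FW} D. Fisher and K. Whyte. Quasi-isometric embeddings of symmetric spaces. \emph{Geom. Topol.} 22, 2018.
\bibitem[Hua17]{Hua} J. Huang. Top-dimensional quasiflats in CAT(0) cube complexes. \emph{Geom. Topol.} 21, 2017.
\bibitem[HKS19]{HKS1} J. Huang, B. Kleiner, and S. Stadler. Morse quasiflats I. arXiv:1911.04656, 2019.
\bibitem[HKS20]{HKS2} J. Huang, B. Kleiner, and S. Stadler. Morse quasiflats II. arXiv:2003.08912, 2020.
\bibitem[HW41]{HW} W. Hurewicz and H. Wallman. \emph{Dimension theory}. Princeton University Press, 1941.
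\bibitem[Kle99]{Kle} B. Kleiner. The local structure of length spaces with curvature bounded above. \emph{Math. Z.} 231, 1999.
\bibitem[KL20]{KLa} B. Kleiner and U. Lang. Higher rank hyperbolicity. \emph{Invent. Math.} 221, 2020.
\bibitem[KL97]{KLe} B. Kleiner and B. Leeb. Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings. \emph{Publ. Math. IH\'ES} 86, 1997.
\bibitem[LS97]{LS} U. Lang and V. Schroeder. Quasiflats in Hadamard spaces. \emph{Ann. Sci. \'Ecole Norm. Sup.} 30, 1997.
\bibitem[Wen11]{Wen} S. Wenger. The asymptotic rank of metric spaces. \emph{Comment. Math. Helv.} 86, 2011.
\end{thebibliography}

\end{document}
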